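# A short proof of the rectifiability of the free boundary of a varifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi proved that the $(k-1)$-dimensional part of the boundary measure of a free boundary $k$-varifold is rectifiable, provided the varifold is rectifiable, has density at least one, and has mean curvature in $L^p$ for some $p>1$. We give a short proof that uses only basic measure theory. It also shows that the first two hypotheses are unnecessary.

## 1. Statement and background

Let $M\subset\mathbb R^n$ be a compact domain with $C^2$ boundary. Fix $d\in C^2(\mathbb R^n)$, positive in the interior of $M$ and equal to the signed distance from $\partial M$ near $\partial M$. Then $N=-\nabla d$ is a $C^1$ extension of the outer unit normal. Let $1\le k\le n$ and put $m=k-1$.

A *$k$-varifold* in $M$ is a finite Borel measure $V$ on pairs $(y,S)$, where $y\in M$ and $S$ is a $k$-dimensional subspace of $\mathbb R^n$. We identify $S$ with the orthogonal projection onto it. We write $\mu=\|V\|$ for the marginal of $V$ in $y$, and $\delta V(X)=\int\operatorname{div}_SX\,dV$.

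The varifold has *free boundary*, with mean curvature $H\in L^1(\mu;\mathbb R^n)$, if $H\cdot N=0$ at $\mu$-a.e. point of $\partial M$ and
$$
\delta V(X)=-\int X\cdot H\,d\mu\qquad\text{for all }X\in C^1\text{ tangent to }\partial M. \tag{1}
$$
Its *boundary measure* is the unique finite positive measure $\sigma$ on $\partial M$ such that, for all $X\in C^1$,
$$
\delta V(X)=-\int X\cdot H\,d\mu+\int_{\{y\in\partial M\}}(X\cdot N)\operatorname{div}_SN\,dV+\int X\cdot N\,d\sigma. \tag{2}
$$
Lemma 1 proves that $\sigma$ exists. It is the measure $\sigma_V$ of [3], where the middle term is written $-\int X\cdot\tilde H\,d\mu$. Put
$$
E=\Big\{x:\ 0<\liminf_{r\to0}\frac{\sigma(B_r(x))}{r^m}\le\limsup_{r\to0}\frac{\sigma(B_r(x))}{r^m}<\infty\Big\}. \tag{3}
$$

A finite measure is *$m$-rectifiable* if it is absolutely continuous with respect to $\mathcal H^m$ and is carried by countably many Lipschitz images of subsets of $\mathbb R^m$. Equivalently, one may use $C^1$ submanifolds [12, Chapter 15].

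> **Theorem.** Let $V$ be a $k$-varifold in $M$ with free boundary and $H\in L^p(\mu)$ for some $p>1$. Then $\sigma\llcorner E$ is $(k-1)$-rectifiable. If $p>k$, the upper limit in (3) is finite at every point, so $E$ is the whole set where the lower limit is positive.

### Previous results

Boundedness of the first variation is due to Grüter and Jost [7] when $\mu(\partial M)=0$, to Edelen [6] for rectifiable $V$, and to De Masi [3] in general.

De Masi [3, Theorems 1.2 and 1.3] proved the Theorem assuming also that $V$ is rectifiable and that $\Theta^k(\mu,\cdot)\ge1$ holds $\mu$-a.e. His proof is modelled on [5] and has these steps:

1. The density $\Theta^k(\mu,\cdot)$ exists outside a set of dimension at most $k-p$.
2. Tangent varifolds are rectifiable, by Allard's compactness theorem [1], and are then shown to be cones.
3. The boundary points of maximal density of such a cone form a subspace along which the cone is invariant.
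4. By approximate continuity of the density, blow-ups of $\sigma$ are supported on that subspace. A scaling argument determines its dimension.
5. The Marstrand–Mattila criterion, which is quoted, gives rectifiability.

Wang and Zhang [16] use the same scheme for capillary varifolds, again with a lower density bound. De Masi, Edelen, Gasparetto and Li [4] obtain stronger conclusions in codimension one, assuming bounded mean curvature and a sharp upper density bound. I know of no earlier simplification of the proof in [3].

### What is new

We replace steps 1–4 by a direct argument that does not use the density function of $V$. The remainder term in the monotonicity formula shows that a tangent varifold charges only pairs $(y,S)$ with
$$
y-z\in S\qquad\text{for every $z$ in the support of the corresponding blow-up of $\sigma$.}
$$
Subtracting two such relations shows that $S$ contains this support, and flatness follows in a few lines (Lemma 3). Allard's theorem is not needed, which is why the two extra hypotheses disappear.

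Lemmas 2 and 3 are the entire replacement for steps 1–4. To keep the paper self-contained, we also give short proofs of formula (2) and of the Marstrand–Mattila criterion.

Some devices are borrowed. Correcting the radial field near a boundary is standard; see [2, 8]. Subtracting monotonicity remainders at different centres is familiar from [9, 13].

### Notation and tools

Balls are open, and $B_r=B_r(0)$. Measures converge in duality with $C_c$. Put $\sigma_{x,r}(U)=r^{-m}\sigma(x+rU)$. A *blow-up* of $\sigma$ at $x$ is a limit of $\sigma_{x,r_j}$ with $r_j\to0$. A measure is *flat* if it equals $\theta\mathcal H^m\llcorner L$ for a constant $\theta\ge0$ and an $m$-dimensional subspace $L$.

The set $E$ is the union of the closed sets
$$
E_\Lambda=\{x:\ \Lambda^{-1}r^m\le\sigma(B_r(x))\le\Lambda r^m\ \text{ for }0<r<1\},\qquad\Lambda\in\mathbb N.
$$

We use Egorov's theorem, weak compactness of measures, the $5r$-covering lemma, and the following facts about finite Borel measures [12, 2.12, 2.14, 6.9, 2.19].

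* **(T1)** For any $\lambda$, the ratio $\lambda(B_r(x))/\sigma(B_r(x))$ has a finite limit as $r\to0$ for $\sigma$-a.e. $x$. Also, $\sigma$-a.e. point $x$ of a Borel set $A$ is a *density point*, meaning that $\sigma(B_r(x)\setminus A)=o(\sigma(B_r(x)))$.
* **(T2)** On each $E_\Lambda$, the measures $\sigma$ and $\mathcal H^m$ are bounded by constant multiples of each other.
* **(T3)** For $\lambda$ on $\mathbb R^m$, the maximal function $\lambda^*(z)=\sup_{r>0}r^{-m}\lambda(B_r(z))$ satisfies $\mathcal H^m(\{\lambda^*>t\})\le C_m\lambda(\mathbb R^m)/t$.

Since $\mu$ is finite, we may assume $p<\infty$.

## 2. The boundary measure

**Lemma 1.** *If $V$ has free boundary, there is a finite positive measure $\sigma$ on $\partial M$ satisfying (2).*

*Proof.* By (1), the quantity $T(X)=\delta V(X)+\int X\cdot H\,d\mu$ depends only on the values of $X\cdot N$ on $\partial M$. So for $f\in C^1(\mathbb R^n)$ and $t>0$,
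$$
T(fN)=T(e^{-d/t}fN)=\int e^{-d/t}\big(\operatorname{div}_S(fN)+fN\cdot H\big)\,dV+\int f\,\frac{e^{-d/t}}t\,|SN|^2\,dV .
$$
The last term is $\int f\,d\sigma_t$ for a positive measure $\sigma_t$ on $M$. Taking $f=1$ shows that these measures have bounded mass. They therefore converge along a sequence $t\to0$ to a measure $\sigma$. It is carried by $\partial M$, because $e^{-d/t}/t\to0$ locally uniformly in the interior. By dominated convergence,
$$
T(fN)=\int_{\{y\in\partial M\}}\big(\nabla f\cdot SN+f\operatorname{div}_SN\big)\,dV+\int f\,d\sigma .
$$
For $f=d$ this reads $0=-\int_{\{y\in\partial M\}}|SN|^2\,dV$. Hence the term $\nabla f\cdot SN$ can be dropped. Taking $f=X\cdot N$ gives (2). ∎

## 3. The monotonicity remainder

Define
$$
Q(x,r)=r^{-k-2}\int_{\{y\in B_r(x)\}}|S^\perp(y-x)|^2\,dV(y,S).
$$

**Lemma 2.** *Let $x\in\partial M$, and suppose that for some $a\in(0,1)$,*
$$
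\int_{B_r(x)}|H|^p\,d\mu=O(r^{k-ap})\qquad\text{as }r\to0. \tag{4}
$$
*Then, as $r\to0$,*
$$
\mu(B_r(x))=O(r^k),\qquad \int_{B_r(x)}(1+|H|)\,d\mu=o(r^m),\qquad Q(x,r)\to0. \tag{5}
$$

*Proof.* Take $x=0$ and $0<r\le1$. Put
$$
\phi_r(y)=(1-|y|^2/r^2)_+^2,\qquad w_r(y)=4r^{-2}(1-|y|^2/r^2)_+,
$$
$$
I(r)=r^{-k}\int\phi_r\,d\mu,\qquad D(r)=r^{-k-1}\int w_r|S^\perp y|^2\,dV .
$$
We have $\nabla\phi_r=-w_ry$ and $r\partial_r\phi_r=w_r|y|^2$. Hence $\int w_r|y|^2\,d\mu=r^k(kI+rI')$, and
$$
\delta V(\phi_ry)=\int\big(k\phi_r-w_r|y|^2+w_r|S^\perp y|^2\big)\,dV=r^{k+1}(D-I').
$$

Let $Z=(d+y\cdot N)N$, so that $y-Z$ is tangent to $\partial M$. The function $d+y\cdot N$ vanishes at $0$ and has gradient $-(\nabla^2d)\,y$. Thus $|Z|\le C|y|^2$ and $|\nabla Z|\le C|y|$ on $B_1$, which gives
$$
\delta V(\phi_rZ)\le C_0r\int(\phi_r+w_r|y|^2)\,d\mu=C_0r^{k+1}\big((k+1)I+rI'\big).
$$
The inequality $t\le1+t^p$, with $t=r^a|H|$, reads
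$$
|H|\le r^{-a}(1+r^{ap}|H|^p). \tag{6}
$$
By (1), (6) and (4),
$$
\delta V(\phi_r(y-Z))\le Cr\int\phi_r|H|\,d\mu\le Cr^{k+1-a}(1+I).
$$

Adding the two estimates for $\delta V$ gives $D\le(1+C_0r)I'+Cr^{-a}(1+I)$. Therefore
$$
\frac{D}{(1+C_0)(1+I)}\le\big(\log(1+I)\big)'+Cr^{-a}.
$$
Integrate over $(r,1)$. Since $D\ge0$ and $a<1$, we find first that $I$ is bounded, and then that $\int_0^1D<\infty$.

As $\phi_{2r}\ge\frac12$ on $B_r$, the bound on $I$ gives $\mu(B_r)=O(r^k)$. Then (6) and (4) give $\int_{B_r}(1+|H|)\,d\mu=O(r^{k-a})=o(r^m)$. Finally, $w_t\ge1/(3r^2)$ on $B_r$ when $2r\le t\le3r$, so
$$
Q(0,r)\le3^{k+2}\int_{2r}^{3r}D(t)\,dt\to0.\qquad∎
$$

## 4. Blow-ups are flat

**Lemma 3.** *Under the hypotheses of the Theorem, with $k\ge2$, every blow-up of $\sigma$ at $\sigma$-a.e. point of $E$ is flat.*

*Proof.* Apply (T1) to $\lambda=|H|^p\mu$. It shows that (4) holds with $a=1/p$ at $\sigma$-a.e. point of $E$. This is the only use of $p>1$. So (5) holds at $\sigma$-a.e. point of $E$.

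The functions $\sup_{r<1/i}Q(\cdot,r)$ are lower semicontinuous, hence Borel. By Egorov's theorem, $\sigma$-almost all of $E$ is covered by countably many Borel sets $A$, each contained in some $E_\Lambda$, on which (5) holds and $Q(\cdot,r)\to0$ uniformly. By (T1), it suffices to treat a density point of such a set $A$. Translate this point to $0$, put $e=N(0)$, and suppose that $\sigma_{0,r_j}\to\nu$.

**Step 1: passing to the limit.** Let $V_j$ be the image of $r_j^{-k}V$ under $(y,S)\mapsto(y/r_j,S)$. By (5), a subsequence converges to a Radon measure $W$ with $\|W\|(B_R)\le CR^k$ for all $R>0$.

Apply (2) to the field $r_j^{-m}X(y/r_j)$, where $X\in C^1_c$. The first two terms on the right tend to zero by (5). Thus
$$
\int\operatorname{div}_SX\,dW=\int X\cdot e\,d\nu. \tag{7}
$$

Since $0\in E_\Lambda$, we have $0\in\operatorname{spt}\nu$. Since $0$ is a density point of $A$, the rescalings of $\sigma\llcorner A$ also converge to $\nu$. So every $z\in\operatorname{spt}\nu$ is a limit of points $x_j/r_j$ with $x_j\in A\subset\partial M$. It follows that $z\perp e$ and that, for every $R>0$,
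$$
\nu(B_R(z))\le\Lambda R^m, \tag{8}
$$
$$
\int_{\{y\in B_R(z)\}}|S^\perp(y-z)|^2\,dW\le\liminf_jR^{k+2}Q(x_j,Rr_j)=0 .
$$
Thus $y-z\in S$ for all $(y,S)\in\operatorname{spt}W$ and all $z\in\operatorname{spt}\nu$, including $z=0$. Let $L$ be the linear span of $\operatorname{spt}\nu$. Subtracting, we obtain
$$
L\perp e,\qquad L+\mathbb Ry\subset S\quad\text{for all }(y,S)\in\operatorname{spt}W. \tag{9}
$$

**Step 2: $\dim L=m$.** By (8), $\nu$ vanishes on subspaces of dimension less than $m$. Since $\nu\ne0$, we get $\dim L\ge m$. If $\dim L\ge k$, then (9) forces $Se=0$ on $\operatorname{spt}W$. Formula (7) with $X=fe$ then gives
$$
\int f\,d\nu=\int\nabla f\cdot Se\,dW=0\qquad\text{for all }f\in C^1_c,
$$
which is a contradiction.

**Step 3: $\nu$ is invariant along $L$.** For $v\in L$, take $X=fv$ in (7). By (9), we get $\int\partial_vf\,d\|W\|=0$. So $\|W\|$ is invariant under translations along $L$.

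In particular $\|W\|\llcorner L$ is a multiple of $\mathcal H^m\llcorner L$. The multiple is zero, because $\|W\|(B_R)\le CR^{m+1}$. Hence (9) gives $S=L+\mathbb Ry$ for $W$-a.e. $(y,S)$.

This plane does not change when $y$ is translated along $L$. So $W$ itself is invariant along $L$, and by (7) so is $\nu$. Being supported in $L$, the measure $\nu$ is a multiple of $\mathcal H^m\llcorner L$. ∎

**Proof of the Theorem.** If $k=1$, then $E$ is the countable set of atoms of $\sigma$, so $\sigma\llcorner E$ is $0$-rectifiable. If $k\ge2$, combine Lemma 3 with the Marstrand–Mattila criterion, Lemma 4 below.

If $p>k$, then (4) holds at every $x\in\partial M$ with $a=k/p$. Testing (2) with $\phi_{2r}(y-x)N(y)$ and using (5), we get
$$
\sigma(B_r(x))\le Cr^{-1}\mu(B_{2r}(x))+C\int_{B_{2r}(x)}(1+|H|)\,d\mu=O(r^m).\qquad∎
$$

## 5. The Marstrand–Mattila criterion

A reader who accepts this criterion, as [3] does, can stop here. It is due to Marstrand [10] and Mattila [11]; see also [15], [12, Chapter 16] and the recent account in [14]. We follow the classical strategy, which plays small projections against touching cylinders. Compactness and (T3) replace the explicit estimates. A similar rescaling at a touching point appears in [14, Lemma 2.3]. No novelty is claimed in this section beyond the presentation.

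**Lemma 4.** *Let $1\le m<n$, let $\sigma$ be any finite Borel measure on $\mathbb R^n$, and define $E$ by (3). If every blow-up of $\sigma$ at $\sigma$-a.e. point of $E$ is flat, then $\sigma\llcorner E$ is $m$-rectifiable.*

*Proof.* Call a compact set a *graph* if the orthogonal projection onto some $m$-plane is bi-Lipschitz on it. Choose a countable union $\Gamma$ of graphs with $\sigma(\Gamma)$ maximal. By (T2), it suffices to show that $\sigma(E\setminus\Gamma)=0$. Suppose not.

Fix a metric for weak convergence of positive Radon measures. The distance from $\sigma_{x,r}$ to the closed set of flat measures is continuous in $x$. By compactness, it tends to $0$ as $r\to0$ for $\sigma$-a.e. $x\in E$. By Egorov's theorem, it does so uniformly on some compact set $K\subset E_\Lambda\setminus\Gamma$ with $\sigma(K)>0$. Together with the two bounds defining $E_\Lambda$, this gives:

> $(*)$ If $x_j\in K$ and $s_j\to0$, then along a subsequence $\sigma_{x_j,s_j}\to\theta\mathcal H^m\llcorner L$, with $\theta>0$ and $L$ an $m$-dimensional subspace. Along this subsequence, all limit points of the sets $(K-x_j)/s_j$ lie in $L$.

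Translate so that $0\in K$ is a density point of $K$. Choose $r_j\to0$ such that $\sigma_j:=\sigma_{0,r_j}$ converges to a positive multiple of $\mathcal H^m\llcorner P$, for some $m$-plane $P$. Let $\pi$ be the orthogonal projection onto $P$.

**Step 1: $\mathcal H^m(\pi K)=0$.** Let
$$
G_i=\{x\in K:\ |\pi(y-x)|\ge|y-x|/i\ \text{ for all }y\in K\cap B_{1/i}(x)\},\qquad G=\bigcup_iG_i .
$$
Each $G_i$ is compact and is a finite union of graphs. So $\sigma(G)=0$ by the maximality of $\Gamma$, and $\mathcal H^m(G)=0$ by (T2).

If $x\in K\setminus G$, there are $y_j\in K\setminus\{x\}$ with $s_j=|y_j-x|\to0$ and $\pi(y_j-x)/s_j\to0$. Apply $(*)$ with centre $x$ and radii $s_j$. The resulting plane $L$ contains a unit vector in $\ker\pi$, so $\dim\pi L<m$. Moreover, $K\cap B_{5s_j}(x)$ lies within distance $o(s_j)$ of $x+L$. Its projection therefore has measure $o(s_j^m)$.

Thus, given $\varepsilon>0$, every $x\in K\setminus G$ has a radius $s<1$ with
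$$
\mathcal H^m\big(\pi(K\cap B_{5s}(x))\big)\le\varepsilon\,\sigma(B_s(x)).
$$
The $5r$-covering lemma gives $\mathcal H^m(\pi(K\setminus G))\le\varepsilon\,\sigma(\mathbb R^n)$. Let $\varepsilon\to0$.

**Step 2: a touching cylinder gives a contradiction.** Put
$$
K_j=\overline B_2\cap(K/r_j),\qquad\alpha_j=\pi_\#(\sigma_j\llcorner B_2),\qquad\beta_j=\pi_\#\big(\sigma_j\llcorner(B_2\setminus K_j)\big).
$$
The masses $\alpha_j(P)$ are bounded, and $\beta_j(P)\to0$ because $0$ is a density point. The latter fact and $(*)$ show that $K_j\to P\cap\overline B_2$ in Hausdorff distance.

By Step 1 and (T3), for a large constant $C$ independent of $j$ there are points $z_j\in(P\cap B_1)\setminus\pi K_j$ with
$$
\alpha_j^*(z_j)\le C\alpha_j(P)=O(1),\qquad\beta_j^*(z_j)\le C\beta_j(P)\to0. \tag{10}
$$
Let $x_j\in K_j$ minimize $|\pi x_j-z_j|$, and call the minimum $\rho_j>0$. By Hausdorff convergence, $\rho_j\to0$ and $|x_j-z_j|\to0$. In particular, for each fixed $R$ we have $B_{R\rho_j}(x_j)\subset B_2$ for large $j$.

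By $(*)$, along a subsequence,
$$
(\sigma_j)_{x_j,\rho_j}=\sigma_{r_jx_j,\,r_j\rho_j}\to\nu=\theta\mathcal H^m\llcorner L,\qquad\frac{z_j-\pi x_j}{\rho_j}\to u\in P,
$$
with $\theta>0$ and $|u|=1$. Apply lower semicontinuity to the open sets compactly contained in the cylinder $\pi^{-1}(B_t(u))$. This gives
$$
\nu\big(\pi^{-1}(B_t(u))\big)\le\liminf_j\rho_j^{-m}\alpha_j\big(B_{t\rho_j}(z_j)\big)\qquad\text{for all }t>0. \tag{11}
$$

For $t=2$, the right side of (11) is finite by (10). Since $0\in B_2(u)$, the left side would be infinite if $L\cap\ker\pi$ contained a line. So $\pi$ is injective on $L$, and hence $\pi L=P$.

Consequently the left side of (11) is positive for $t=1$. But $B_{\rho_j}(z_j)$ misses $\pi K_j$, so $\alpha_j$ and $\beta_j$ agree on this ball. By (10), the right side is then zero. This contradiction completes the proof. ∎
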